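\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite,appendix}

\title{Wiretap Channels: An Exact Condition for Channel Prefixing and Optimal Cardinality Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\ev}{\mathbf{e}}
\newcommand{\uv}{\mathbf{u}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\lf}{\underline{f}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}
\maketitle

\begin{abstract}
The rate-equivocation region of a wiretap channel with $n$ input letters is described by a rate splitting variable $U$ and a channel prefixing variable $V$. Ozel and Ulukus showed that $V=X$ is optimal for more capable channels, proved a converse when $I(X;Y)-I(X;Z)$ has an interior maximizer, and reduced the alphabets of $U$ and $V$ under cyclic shift symmetry. We treat both questions with no assumption on the channel. First, we show that $V=X$ is optimal at a given slope of the boundary if and only if a convex function fits between two functions that do not involve $V$. Omitting the prefix costs at most $\frac12\log n$ in equivocation, which is tight within two bits. Deciding whether it costs anything is $\Theta_2^p$-hard, so neither answer has efficiently checkable certificates unless $\mathrm{NP}=\mathrm{coNP}$. Next, we find the optimal cardinality bounds for every $n$. They are $|\cU|\le n$ and $|\cV|\le n^2$ for the supporting lines of the region, and $|\cU|\le n+1$ and $|\cV|\le n(n+1)$ for all of its points. None of the four can be lowered, even for cyclic shift symmetric channels. The lower bounds come from showing that positive multiples of $I(X;Y)-I(X;Z)$ approximate every continuous function that vanishes at the vertices of the simplex.
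\end{abstract}

\section{Introduction}

In a discrete memoryless wiretap channel, Alice chooses an input $X$ from an alphabet of $n$ letters, Bob observes $Y$, and Eve observes $Z$. The tradeoff between the rate $R$ and the equivocation $R_e$ was found by Wyner \cite{wyner} for degraded channels and by Csisz\'ar and K\"orner \cite{CK} in general. The general answer is a union over Markov chains $U\to V\to X$, in which $U$ splits the rate and $V\to X$ is an artificial prefix channel. To evaluate it, one wants to know when the prefix can be omitted and how many letters $U$ and $V$ need.

The bounds given in \cite{CK} are $|\cU|\le n+3$ and $|\cV|\le n^2+4n+3$. Ozel and Ulukus \cite[Theorem 2]{OU} proved that $V=X$ and $|\cU|\le n$ suffice for the whole region when Bob is more capable than Eve. They also proved that otherwise the prefix is needed, provided that $I(X;Y)-I(X;Z)$ is maximized in the interior of the simplex. For cyclic shift symmetric channels, they reduced the computation of each supporting line to a problem with one auxiliary variable, and obtained $|\cU|\le n$ and $|\cV|\le n^2$ \cite[Theorem 3]{OU}. Later work removed $V$ for more capable channels with limited encoder randomness \cite{WO}, carried the symmetric construction to classical--quantum channels \cite{HS}, and analyzed descent methods for the general nonconvex problem \cite{SH}. We know of no earlier result that removes the interior maximizer hypothesis or determines the best cardinality bounds for this region.

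In this paper, we first give a necessary and sufficient condition for $V=X$ to be optimal (Theorem~\ref{th:iff}). It contains both directions of the prefixing result of \cite{OU}. It also shows that more capable channels are exactly those for which $V=X$ remains optimal whenever Bob is upgraded and Eve is degraded. We determine the largest possible benefit of prefixing within two bits (Theorem~\ref{th:loss}), and the complexity of deciding whether there is a benefit (Theorem~\ref{th:hard}).

Next, we show that the bounds $n$ and $n^2$ of \cite{OU} need no symmetry, that $n+1$ and $n(n+1)$ letters reach every point of the region, and that all four numbers are optimal (Theorem~\ref{th:card}). The bound $|\cU|\le n$ for more capable channels is optimal as well. Finally, we specialize to binary inputs.

Several of our tools are borrowed. Expressing auxiliary variables through envelopes and dual variables is an established method; see \cite{nair,AGN}, and \cite{HS,SH} for the envelope formula for the binary-input secrecy capacity. Our upper bounds on cardinalities are Carath\'eodory arguments, so the main content of Theorem~\ref{th:card} is the matching lower bounds. For the information bottleneck, which has one auxiliary variable, Benger, Asoodeh and Chen \cite{BAC} showed that a flat piece of the boundary can force an extra letter. Bruno and Vaccaro \cite{BV} proved that problem NP-hard, using a channel that reveals a random endpoint of an edge; one of our reductions also uses such a channel. Theorem~\ref{th:loss} is a classical counterpart of a result of Leung, Li, Smith and Smolin \cite{LLSS} on private and quantum capacities.

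\section{Model and Background}

All alphabets are finite, $n=|\mathcal X|\ge2$, and logarithms are natural. The simplex of input PMFs is $\Delta$, with vertices $\ev_x$ and center $\uv$. We write $H(P)$ for entropy and $\|P\|$ for the Euclidean norm. Bob's transition matrix is $W$, with rows $W_x$ and capacity $C_B$. We assume that $W$ has no zero column. For $X\sim P$ and $\mu\ge0$, let
\[
g(P)=I(X;Y),\qquad f(P)=I(X;Y)-I(X;Z),\qquad f_\mu=f+\mu g .
\]
These functions are continuous and vanish at every $\ev_x$.

A \emph{selection} is a joint PMF of $U\to V\to X\to(Y,Z)$, with marginals $P_x$ and $P_y$ for $X$ and $Y$. Let $\pi_u=p(\cdot|u)$ and $\pi_v=p(\cdot|v)$ be the conditional PMFs of $X$. Then $\pi_U$ and $\pi_V$ are random points of $\Delta$ with $\E[\pi_V|U]=\pi_U$. By the chain rule,
\begin{align}
A&:=I(V;Y)=g(P_x)-\E g(\pi_V),\label{A}\\
B&:=I(V;Y|U)-I(V;Z|U)=\E f(\pi_U)-\E f(\pi_V).\label{B}
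\end{align}
The selection \emph{achieves} $(R,R_e)$ if $0\le R_e\le R\le A$ and $R_e\le B$.

\begin{theorem}[{\cite[Corollary 2]{CK}}]\label{th:ck}
The rate-equivocation region $\cR$ consists of the pairs achieved by some selection, and $|\cU|\le n+3$, $|\cV|\le n^2+4n+3$ suffice. The secrecy capacity is $C_s=\max_{V\to X}[I(V;Y)-I(V;Z)]$.
\end{theorem}

The original statement also requires $I(U;Y)\le I(U;Z)$. This is immaterial here, because when it fails, making $U$ constant preserves $A$ and increases $B$.

We repeatedly \emph{reweight} the letters of a variable, that is, change their probabilities while keeping the conditional PMFs attached to them. If the weights are subject to linear equations of rank $k$, each vertex of the feasible polytope has at most $k$ positive weights.

Let $\cR_0\subseteq\cR$ be the region achieved with $V=X$, and let $C_0=\max_Pf(P)$ be its largest equivocation. Reweighting shows that $|\cU|\le n+1$ suffices for $\cR_0$. Hence both regions are compact, and they are convex by time sharing. Define
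\begin{equation}\label{S}
S(\mu)=\max_{U\to V\to X}(\mu A+B),\qquad S_0(\mu)=\max_{U\to X,\ V=X}(\mu A+B).
\end{equation}
We always have $B\le A$, and replacing $U$ by $V$ gives the pair $(A,0)$. So $S(\mu)$ is the maximum of $\mu R+R_e$ over $\cR$, and by separation
\[
\cR=\{(R,R_e):\ 0\le R_e\le R,\ \ \mu R+R_e\le S(\mu)\text{ for all }\mu\ge0\}.
\]
The same holds for $\cR_0$ and $S_0$. Thus $\cR=\cR_0$ if and only if $S=S_0$. Note that $S(0)=C_s$ and $S_0(0)=C_0$.

\begin{definition}[see \cite{CK,OU}]
The wiretap channel is \emph{more capable} if $f\ge0$ on $\Delta$. Eve is \emph{less noisy} if $I(V;Z)\ge I(V;Y)$ for all $V\to X$. The channel is \emph{cyclic shift symmetric} if $I(X;Y)$ and $I(X;Z)$ are unchanged by cyclic shifts of the input PMF. We call it \emph{permutation symmetric} if they are unchanged by all permutations.
\end{definition}

\section{Beyond More Capable Wiretap Channels}\label{sec:prefix}

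We begin by eliminating $U$. For a PMF $q$ on $\cY$ with positive entries, define the linear function $d_q(P)=\sum_xP(x)D(W_x\|q)$. For a pair $V\to X$, put
\[
L_{\mu,q}(V,X)=f(P_x)+\mu d_q(P_x)-\E f_\mu(\pi_V).
\]
Reweighting $V$ with $P_x$ fixed shows that $L_{\mu,q}$ has a maximizer with $|\cV|\le n$.

\begin{lemma}\label{lm:dual}
For every wiretap channel and every $\mu\ge0$,
\begin{equation}\label{dual}
S(\mu)=\min_q\max_{V\to X}L_{\mu,q}(V,X),\qquad
S_0(\mu)=\min_q\max_{P\in\Delta}\,[f(P)+\mu d_q(P)].
\end{equation}
For $\mu>0$, each problem has a unique minimizer $q$. A selection is optimal for the corresponding problem in \eqref{S} if and only if $P_y=q$ and, given each value of $U$, it solves the inner maximization.
\end{lemma}

\begin{proof}
Since $g(P_x)=d_q(P_x)-D(P_y\|q)$, every selection satisfies
\begin{equation}\label{id}
\mu A+B=\sum_up(u)L_{\mu,q}(V,X|U=u)-\mu D(P_y\|q).
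\end{equation}
Hence $S(\mu)\le\max L_{\mu,q}$ for every $q$. For $\mu=0$, a constant $U$ gives equality.

Let $\mu>0$, and let $q$ be the output PMF of an optimal selection. With probability $t$, use instead another pair $(V',X')$, giving it a new letter of $U$ and new letters of $V$. Call the resulting output PMF $q_t$. The objective is $\mu H(q_t)$ plus an affine function of $t$. If $q$ had a zero entry, a uniform $V'=X'$ would give derivative $+\infty$ at $t=0$, contradicting optimality. So $q$ is positive and $D(q_t\|q)=O(t^2)$. By \eqref{id},
\[
(1-t)S(\mu)+tL_{\mu,q}(V',X')-O(t^2)\le S(\mu).
\]
Therefore $L_{\mu,q}(V',X')\le S(\mu)$, which proves the first formula. Uniqueness and the optimality condition follow by applying \eqref{id} to any minimizer. The argument for $S_0$ is the same, with $V=X$ kept throughout.
\end{proof}

For $\mu>0$, let $q_\mu$ be the minimizer for $S_0(\mu)$, and define
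\[
\lf_\mu=f+\mu d_{q_\mu}-S_0(\mu),\qquad \lf_0=f-C_0 .
\]
These functions are computed without reference to $V$. The maximum of $\lf_\mu$ is zero, and it is attained at every $\pi_u$ of every selection that attains $S_0(\mu)$. The next theorem and its two corollaries are proved in Appendix~\ref{app:iff}.

\begin{theorem}\label{th:iff}
For every wiretap channel and every $\mu\ge0$, we have $S(\mu)=S_0(\mu)$ if and only if there is a convex function $c$ on $\Delta$ with
\begin{equation}\label{sand}
\lf_\mu\le c\le f_\mu .
\end{equation}
Thus $V=X$ is optimal for the entire region if and only if such a function exists for each $\mu\ge0$.
\end{theorem}

For a more capable channel, $c=0$ works for every $\mu$. This is the direct part of \cite[Theorem 2]{OU}. Its converse part is the case of (a) below in which $\mu=0$ and $P$ has full support.

\begin{corollary}\label{co:face}
(a) If $S(\mu)=S_0(\mu)$ and $\lf_\mu(P)=0$, then $f_\mu(Q)\ge0$ for every $Q$ whose support is contained in that of $P$.

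(b) For a cyclic shift symmetric channel, $\cR=\cR_0$ if and only if some convex function lies between $f-C_0$ and $f$.
\end{corollary}

The equality $\cR=\cR_0$ does not imply that the channel is more capable, even when $C_s>0$; see Section~\ref{sec:bin}. The more capable condition is instead equivalent to a monotone form of this equality.

\begin{corollary}\label{co:mono}
A wiretap channel is more capable if and only if $V=X$ is optimal for the entire region of every channel obtained from it by upgrading Bob and degrading Eve. Specifically, with probability $\epsilon$ let Bob be shown $X$, marked as such, in place of $Y$, and with probability $\epsilon$ let Eve's output be replaced by a uniformly drawn letter. If the original channel is not more capable, the new one has $C_s>C_0$ for all small $\epsilon>0$.
\end{corollary}

When \eqref{sand} fails, the loss from omitting the prefix is bounded as follows. The proof is in Appendix~\ref{app:loss}.

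\begin{theorem}\label{th:loss}
Let $G=\min\{-\min_Pf(P),\ \frac12\log n\}$. If $(R,R_e)\in\cR$, then $(R,(R_e-G)^+)\in\cR_0$. Conversely, for every $n$ some channel has $C_s-C_0\ge\frac12\log n-\log4$. If $n$ is the square of a prime power, $\log4$ can be replaced by $\log2$.
\end{theorem}

Condition \eqref{sand} is more involved than the more capable condition, which a single input PMF can refute. The next theorem, proved in Appendix~\ref{app:hard}, shows that this is unavoidable. Recall that $\Theta_2^p$ is the class of problems solvable in polynomial time with logarithmically many queries to an NP oracle. It contains both NP and coNP.

\begin{theorem}\label{th:hard}
Let a wiretap channel be given by two rational transition matrices.

(a) It is $\Theta_2^p$-hard to distinguish $\cR=\cR_0$ from $C_s-C_0\ge n^{-4}$.

(b) For every constant $\Gamma>0$, it is NP-hard to distinguish $\cR=\cR_0$ from $C_s-C_0\ge\Gamma$.
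\end{theorem}

Consequently, unless $\mathrm{NP}=\mathrm{coNP}$, neither the optimality nor the suboptimality of $V=X$ always has a certificate that can be checked in polynomial time. This holds both for the whole region and for the secrecy capacity alone.

\section{Beyond Cyclic Shift Symmetric Wiretap Channels}

Lemma~\ref{lm:dual} extends the reduction to one auxiliary variable in \cite[Theorem 3]{OU} to all channels. In general, $U$ time shares among maximizers of $L_{\mu,q}$ so as to produce the output PMF $q$. Under cyclic shift symmetry, $q=\uv W$ gives $d_q\equiv C_B$, and the $n$ shifts of one maximizer produce $q$. This is the selection of \cite{OU}. We now determine how many letters are needed for an arbitrary channel. The proof is in Appendix~\ref{app:card}.

\begin{theorem}\label{th:card}
Let $\rho\le\min\{n,|\cY|\}$ be the rank of $W$. For every wiretap channel:
\begin{itemize}
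\item[(a)] every point of $\cR$ is achieved with $|\cU|\le\rho+1\le n+1$ and $|\cV|\le n(\rho+1)\le n(n+1)$;
\item[(b)] every $S(\mu)$ is attained with $|\cU|\le\rho\le n$ and $|\cV|\le n\rho\le n^2$.
\end{itemize}
Conversely, for every $n\ge2$ there is a permutation symmetric channel for which:
\begin{itemize}
\item[(c)] some point of the upper right boundary of $\cR$ is achieved only by selections with both $|\cU|\ge n+1$ and $|\cV|\ge n(n+1)$;
\item[(d)] for some $\mu>0$, every selection attaining $S(\mu)$ has both $|\cU|\ge n$ and $|\cV|\ge n^2$.
\end{itemize}
There is also a more capable, permutation symmetric channel with a boundary point that requires $|\cU|\ge n$.
\end{theorem}

Each lower bound holds with the other alphabet unrestricted, so letters of $U$ cannot be traded for letters of $V$. The cardinalities in \cite[Theorems 2 and 3]{OU} are therefore optimal for the problems considered there. Part (c) shows that the bounds $n$ and $n^2$ do not extend from supporting lines to all boundary points, even for symmetric channels.

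For the lower bounds we first design the function $f$, and then find a channel that nearly realizes it. The next lemma, proved in Appendix~\ref{app:real}, makes this possible.

\begin{lemma}\label{lm:real}
Let $\varphi$ be continuous on $\Delta$ with $\varphi(\ev_x)=0$ for all $x$, and let $\eta>0$. There are a wiretap channel with $n$ inputs and a number $\theta>0$ such that
\[
|g-H|\le\eta\quad\text{and}\quad|f/\theta-\varphi|\le\eta\quad\text{on }\Delta .
\]
If $\varphi$ is permutation invariant, the channel can be taken permutation symmetric. If $\varphi(P)=(1-\|P\|^2)\psi(P)$ with $\psi$ continuous and positive, it can in addition be taken more capable.
\end{lemma}

\section{Binary-Input Wiretap Channels}\label{sec:bin}

For $n=2$, the optimal alphabet sizes $(|\cU|,|\cV|)$ are $(2,4)$ for supporting lines and $(3,6)$ for the whole region, against $(5,15)$ in Theorem~\ref{th:ck}. The prefixing question also has a short answer, which is a small step from \cite[Theorem 2]{OU}.

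\begin{corollary}\label{co:bin}
For $n=2$, the following are equivalent: (i) $\cR=\cR_0$; (ii) $C_s=C_0$; (iii) the channel is more capable or Eve is less noisy.
\end{corollary}

\begin{proof}
Clearly (i) implies (ii). Assume (ii). If $C_0>0$, the maximizer of $f$ is interior, and Corollary~\ref{co:face}(a) gives $f\ge0$. If $C_0=0$, then $C_s=0$, which means that Eve is less noisy. Finally, (i) holds for more capable channels, and if Eve is less noisy then $\cR=[0,C_B]\times\{0\}=\cR_0$.
\end{proof}

This dichotomy fails for every $n\ge3$. Let $X\in\{0,\dots,n-1\}$, $Y=1\{X=1\}$ and $Z=1\{X=2\}$. The uniform PMF on $\{0,1\}$ with $V=X$ achieves $(\log2,\log2)$. Since $Y$ is binary, $\cR=\cR_0$ and $C_s=\log2$. Yet $f=-\log2$ at the uniform PMF on $\{0,2\}$.

\section{Conclusions}

We characterized the wiretap channels that need no prefixing, bounded the benefit of prefixing, and showed that recognizing these channels is $\Theta_2^p$-hard. We also found the smallest alphabets of $U$ and $V$ that suffice for all channels with $n$ inputs. Our extremal channels have finite output alphabets whose sizes we have not estimated, so smaller bounds may hold when the output sizes are also prescribed. We have not determined the best additive constant in Theorem~\ref{th:loss}.

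\appendix
\appendixpage

\section{Proof of Theorem \ref{th:iff} and Its Corollaries}\label{app:iff}

For $\mu=0$, let $q_0$ be any positive PMF. For every pair $V\to X$,
\begin{equation}\label{gap}
L_{\mu,q_\mu}(V,X)-S_0(\mu)=\lf_\mu(P_x)-\E f_\mu(\pi_V).
\end{equation}
Under \eqref{sand}, the right side is at most $c(P_x)-\E c(\pi_V)\le0$. Lemma~\ref{lm:dual} then gives $S(\mu)\le S_0(\mu)$.

Conversely, let $S(\mu)=S_0(\mu)$. A selection attaining $S_0(\mu)$ also attains $S(\mu)$, so $q_\mu$ is a minimizer in the first formula of \eqref{dual}. Hence \eqref{gap} is never positive. Define $c(P)$ as the infimum of $\E f_\mu(\pi_V)$ over all pairs with $P_x=P$. This is the lower convex envelope of $f_\mu$, and it satisfies \eqref{sand}. \qed

\paragraph{Corollary \ref{co:face}.}
For (a), write $P=tQ+(1-t)Q'$ with $0<t<1$ and $Q'\in\Delta$. As $c$ is convex and $c(\ev_x)\le0$ for all $x$, we have $c(Q')\le0$. Therefore
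\[
0=\lf_\mu(P)\le c(P)\le tc(Q)\le tf_\mu(Q).
\]
For (b), the stated condition is equivalent to $C_s=C_0$, so it is necessary. As in \cite[Corollary 2]{OU}, let a uniform $U$ choose among the cyclic shifts of a maximizer of $f$, and let $V=X$. The input is uniform, and this maximizes the concave, shift invariant function $g$. So $(C_B,C_0)\in\cR_0$. If $C_s=C_0$, this point dominates all of $\cR$. \qed

\paragraph{Corollary \ref{co:mono}.}
Upgrading Bob and degrading Eve preserve $f\ge0$, which proves one direction. In the specified channel, $f$ becomes
\[
f^\epsilon=(1-\epsilon)g+\epsilon H-g_E^\epsilon,
\]
where $g_E^\epsilon$ is Eve's new mutual information. It is Lipschitz on $\Delta$, because her transition probabilities are positive. Let $P$ have a zero entry, and let $P_t=(1-t)P+t\uv$. Then
\[
g(P_t)\ge(1-t)g(P),\qquad H(P_t)-H(P)\ge\tfrac tn\log\tfrac1t-O(t).
\]
So $f^\epsilon(P_t)>f^\epsilon(P)$ for small $t$, and every maximizer of $f^\epsilon$ is interior. If $f(Q)<0$, then $f^\epsilon(Q)<0$ for small $\epsilon$, and Corollary~\ref{co:face}(a) gives $C_s>C_0$. \qed

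\section{Proof of Theorem \ref{th:loss}}\label{app:loss}

Take any selection and replace $V$ by $X$. The rate does not decrease, and $B$ becomes $B+\E f(\pi_V)\ge B+\min f$. Also,
\[
\E f(\pi_V)\ge-H(X|V)\ge I(V;X)-\log n\ge B-\log n .
\]
Taking $U=V=X$ gives equivocation zero at the same rate. The better of the two choices gives at least $\max\{0,2B-\log n\}\ge B-\frac12\log n$. This proves the first claim.

Now let $n=p^2$ with $p$ a prime power. Let $X=(X_1,X_2)\in\mathbb F_p^2$ and
\[
Y=X_1,\qquad Z=(T,\ X_2+TX_1),
\]
where the channel draws $T$ uniformly from $\mathbb F_p$. A uniform $X$ with $V=X_1$ gives $C_s\ge\log p$.

For a fixed PMF of $X_1$, the function $f=H(X_1)-I(X;Z)$ is convex in $p(x_2|x_1)$. It is therefore maximized when $X_2$ is a function of $X_1$, and then $f=H(X_1|Z)$. Each of the $p-1$ false values of $X_1$ is consistent with $Z$ for exactly one value of $T$. The expected number of consistent values is thus $1+(p-1)/p<2$, and Jensen's inequality gives $C_0<\log2$.

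For other $n\ge4$, use the largest power of two $p$ with $p^2\le n$, and duplicate input letters. Then $\log p>\frac12\log n-\log2$. For $n<4$ the claim is trivial. \qed

\section{Proof of Theorem \ref{th:hard}}\label{app:hard}

\subsection{From the secrecy capacity to the region}\label{app:shift}

Suppose that all rows of $W$ have the same entropy. Identify $\cY$ with a cyclic group. The \emph{extended channel} has input $(X,T)$ with $T\in\cY$, and gives $Y+T$ to Bob and $(Z,T)$ to Eve. For every $V\to(X,T)$,
\[
I(V;Y+T)-I(V;Z,T)\le I(V;Y|T)-I(V;Z|T).
\]
The right side is at most the original $C_s$, and at most the original $C_0$ when $V=(X,T)$. A constant $T$ attains both values, so the extension preserves $C_s$ and $C_0$.

Now take $V=(X,T)$ and $U=T$, with $T$ uniform and independent of an input $X$ that maximizes $f$. Bob's output is uniform, so $A$ equals the capacity of his extended channel, while $B=C_0$. Hence $C_s=C_0$ implies $\cR=\cR_0$ for the extended channel.

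Both constructions below have rows of equal entropy. We apply this extension as their last step, so only $C_s-C_0$ needs to be analyzed.

\subsection{Part (a)}

We use two known results. First, deciding whether the minimum vertex cover of one graph is at most as large as that of another is $\Theta_2^p$-complete \cite{wagner,SV}. Second, for a graph with edge set $\mathcal E$ and clique number $\omega$, the Motzkin--Straus theorem \cite{MS} states that
\begin{equation}\label{ms}
\max_P\ 2\sum_{\{i,j\}\in\mathcal E}P(i)P(j)=1-1/\omega .
\end{equation}

Padding the two graphs to equal order with isolated vertices and taking complements turns the first problem into deciding whether $\omega(G_1)\ge\omega(G_2)$. Let $G_+$ be the join of two copies of $G_1$ and one further vertex. Let $G_-$ be the join of two copies of $G_2$. Pad both with isolated vertices to a common order $N$. Their clique numbers $\omega_+=2\omega(G_1)+1$ and $\omega_-=2\omega(G_2)$ are different, so $|1/\omega_+-1/\omega_-|\ge N^{-2}$. We must decide whether $\omega_+>\omega_-$.

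The inputs are the vertices of the disjoint union of $G_+$ and $8N^2$ copies of $G_-$. Let $\mathcal E_+$ and $\mathcal E_-$ be the edge sets of these two parts, and let $m$ be the total number of edges. We give each receiver a list of $2m$ sets. For $\{i,j\}\in\mathcal E_+$, Bob's list gets $\{i\}$ and $\{j\}$, and Eve's gets $\{i,j\}$ and $\emptyset$. For an edge in $\mathcal E_-$, the roles are exchanged. Each receiver observes a uniform index into its list, together with the indicator that $X$ lies in the indexed set, passed through a binary symmetric channel. The crossover probability is $(1-\epsilon)/2$, with $\epsilon=1/(4N)$.

A set of probability $\sigma$ yields the information $b(\sigma)=h(\frac{1-\epsilon}2+\epsilon\sigma)-h(\frac{1-\epsilon}2)$, where $h$ is the binary entropy. Thus $f=f_+-f_-$, where
\begin{gather*}
f_\pm(P)=\frac1{2m}\sum_{\{i,j\}\in\mathcal E_\pm}\kappa(P(i),P(j)),\\
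\kappa(a,a')=b(a)+b(a')-b(a+a')=\int_0^a\!\!\int_0^{a'}\xi(\sigma+\sigma')\,d\sigma'd\sigma,\\
\xi(\sigma)=-b''(\sigma)=\frac{4\epsilon^2}{(1-\epsilon+2\epsilon\sigma)(1+\epsilon-2\epsilon\sigma)}\in\Big[4\epsilon^2,\frac{4\epsilon^2}{1-\epsilon^2}\Big].
\end{gather*}
Let $Q_\pm\le1$ be the quadratic form in \eqref{ms} for $\mathcal E_\pm$, and let $\alpha=\epsilon^2/m$. Then
\begin{equation}\label{quad}
0\le\alpha Q_\pm\le f_\pm\le\alpha(Q_\pm+2\epsilon^2),\qquad 2\epsilon^2=1/(8N^2).
\end{equation}

The function $\sigma\xi(\sigma)$ increases on $[0,1]$. So for $0\le t\le1$ we have $t\xi(t\sigma)\le\xi(\sigma)$, and hence $\kappa(ta,ta')\le t\kappa(a,a')$. Put $M_\pm=\max f_\pm>0$, and let $t(P)$ be the mass that $P$ gives to $G_+$. It follows that
\[
f_+(P)\le t(P)M_+,\qquad f_-(P)\le(1-t(P))M_- .
\]
A maximizer of $f_+$ therefore has $t=1$ and $f_-=0$, which gives $C_0=M_+$. Since $t(\cdot)$ is linear, every $V\to X$ satisfies
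\[
f(P_x)-\E f(\pi_V)\le f_+(P_x)+\E f_-(\pi_V)\le t(P_x)M_++(1-t(P_x))M_- .
\]

If $\omega_+>\omega_-$, then \eqref{ms} and \eqref{quad} give $M_+>M_-$. Hence $C_s=C_0$.

If $\omega_+<\omega_-$, let $V$ choose a copy of $G_-$ uniformly, and let $X$ be uniform on a maximum clique of that copy. Then $Q_-(\pi_V)=1-1/\omega_-$ and $Q_-(P_x)\le1/(8N^2)$, while $f_+$ vanishes at these PMFs. By \eqref{quad},
\[
C_s-C_0\ge\alpha\Big(\frac1{\omega_+}-\frac1{\omega_-}-\frac3{8N^2}\Big)\ge\frac1{32N^4m}\ge n^{-4}.
\]
The last step uses $n\ge8N^3$ and $m\le n^2$, which remain true after the extension. \qed

\subsection{Part (b)}

By \cite{petrank}, there is a constant $\gamma>0$ for which it is NP-hard to distinguish $3$-colorable graphs from graphs in which every $3$-coloring leaves at least a fraction $\gamma$ of the edges monochromatic.

Given a graph with $m$ edges, let $X$ consist of an edge $J$ and two distinct colors for its endpoints. The channel picks an endpoint $K$ of $J$ uniformly. Let $F$ be its color. Bob receives $J$ or $K$, and Eve receives $(K,F)$ or an erasure. Each alternative has probability $1/2$, and the receiver knows which one occurred. For every $V\to X$,
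\[
I(V;Y)-I(V;Z)=\tfrac12\big[I(V;J)-I(V;F|K)\big].
\]
Taking $V=J$ uniform, with uniformly drawn distinct colors, shows that $C_s=\frac12\log m$. Taking $V=X$ gives $f=\frac12[H(J)-H(F|K)]$. Hence
\[
\delta:=2(C_s-C_0)=\min_P\big[\log m-H(J)+H(F|K)\big].
\]
A proper coloring with a uniform $J$ gives $\delta=0$.

In the other case, take a minimizing $P$, and give each vertex its most likely color conditional on $K$. The entropy of a PMF is at least one minus its largest entry, so $F$ disagrees with this coloring with probability at most $\delta$. A monochromatic $J$ causes a disagreement at one or both endpoints, so $J$ is monochromatic with probability at most $2\delta$. By Pinsker's inequality, $J$ is within total variation distance $\sqrt{\delta/2}$ of uniform. Therefore $\gamma\le2\delta+\sqrt{\delta/2}$, and $\delta$ is at least a positive constant.

Finally, regard $k$ independent uses as one channel. This multiplies $C_s$ by $k$, by its operational meaning. It also multiplies $C_0$ by $k$. Indeed, with $T_i=(Y^{i-1},Z_{i+1}^k)$, telescoping $I(X^k;Y^i,Z_{i+1}^k)$ gives the familiar identity
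\[
I(X^k;Y^k)-I(X^k;Z^k)=\sum_{i=1}^k\big[I(X_i;Y_i|T_i)-I(X_i;Z_i|T_i)\big].
\]
The right side is at most $kC_0$, and product inputs attain this value. A large constant $k$ makes the gap at least $\Gamma$ and keeps the size polynomial. \qed

\section{Proof of Lemma \ref{lm:real}}\label{app:real}

Let $\chi(P)=1-\|P\|^2$, which vanishes only at the vertices. Since $\varphi$ is continuous and vanishes there, $\chi\varphi/(\chi+\tau)\to\varphi$ uniformly as $\tau\downarrow0$. It therefore suffices to treat $\varphi=\chi\psi$ with $\psi$ continuous. For such $\varphi$ we will obtain
\begin{equation}\label{rel}
|f/\theta-\chi\psi|\le\eta\chi .
\end{equation}
If $\psi$ is positive and we decrease $\eta$ to at most $\min\psi$, this also gives $f\ge0$.

For functions vanishing at the vertices, define the norm $\|F\|_*=\sup|F|/\chi$, where the supremum is over the other points of $\Delta$. For any $F$, put $F^\circ(P)=F(P)-\sum_xP(x)F(\ev_x)$. If $F$ has Lipschitz constant $\ell$ in the $\ell_1$ norm, then
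\[
|F^\circ(P)|\le\ell\sum_xP(x)\|P-\ev_x\|_1=2\ell\chi(P).
\]
In particular, for $a\in\mathbb R^n$, the function $F_{a,k}=(\langle a,\cdot\rangle^{2k})^\circ$ has norm at most $4k\|a\|_\infty^{2k}$.

Let $\mathcal L$ be the closure, in this norm, of the linear span of the mutual information functions of binary-output channels with positive transition probabilities. For $|t|\,\|a\|_\infty<1$, consider the channel with $p(1|x)=(1+ta_x)/2$. By the Taylor series of the binary entropy at $1/2$, its mutual information is
\[
-\sum_{k\ge1}\frac{t^{2k}}{2k(2k-1)}F_{a,k},
\]
and this series converges in norm. If $F_{a,j}\in\mathcal L$ for all $j<k$, subtract those terms, divide by $t^{2k}$, and let $t\to0$. This gives $F_{a,k}\in\mathcal L$, and so by induction $\mathcal L$ contains every $F_{a,k}$.

Every polynomial agrees on $\Delta$ with a homogeneous polynomial of some even degree $2k\ge2$: multiply its monomials by powers of $\sum_xP(x)$. By polarization, such a form is a linear combination of powers $\langle a,\cdot\rangle^{2k}$. So $F^\circ\in\mathcal L$ for every polynomial $F$. In particular, $\chi\psi\in\mathcal L$ for polynomial $\psi$, and then for continuous $\psi$ by the Weierstrass theorem.

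We can thus choose finitely many channels, with mutual information functions $I_j$, and real coefficients $c_j$ such that $\|\sum_jc_jI_j-\chi\psi\|_*\le\eta$. If $\varphi$ is permutation invariant, replace each channel by its $n!$ copies with permuted inputs, each with coefficient $c_j/n!$. This does not increase the error.

Choose $0<\delta<1$ with $\delta\log n\le\eta$, and $\theta>0$ with $\theta\sum_j|c_j|\le\delta$. Each receiver is served by a randomly chosen channel and is told which one. For Bob, it is the noiseless channel with probability $1-\delta$, channel $j$ with probability $\theta\max\{c_j,0\}$, and a constant channel otherwise. For Eve the rule is the same, with $-c_j$ in place of $c_j$. Then $f=\theta\sum_jc_jI_j$, which gives \eqref{rel}, and $(1-\delta)H\le g\le H$. In the invariant case, both mutual informations are permutation invariant. \qed

\section{Proof of Theorem \ref{th:card}}\label{app:card}

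\subsection{The upper bounds}

Fix a selection. For each $u$, the PMF $p(v|u)$ belongs to the polytope
\[
\Big\{\lambda\ge0:\ \sum_v\lambda_v\pi_v=\pi_u\Big\},
\]
whose vertices have at most $n$ positive entries. Write $p(v|u)$ as a mixture of vertices, and include the index of the vertex in $U$. The laws of $\pi_U$ and $\pi_V$ do not change, so neither do $A$ and $B$. Each letter of $U$ now leads to at most $n$ letters of $V$.

Next, reweight $U$ with $P_y$ fixed. These equations have rank at most $\rho$, and they force the weights to sum to one. On this polytope, $B$ and $A=H(P_y)-H(Y|V)$ are affine in the weights. A vertex maximizing $\mu A+B$ uses at most $\rho$ letters of $U$, which proves (b). If we also fix $A$ and maximize $B$, an optimal vertex uses at most $\rho+1$ letters, which proves (a).

\subsection{Reduction of the lower bounds to a choice of function}\label{app:transfer}

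Let $\varphi$ be continuous and permutation invariant. To each selection associate
\[
\hat A=H(P_x)-\E H(\pi_V),\qquad\hat B=\E\varphi(\pi_U)-\E\varphi(\pi_V).
\]
Subtracting a constant makes $\varphi$ vanish at the vertices and does not change $\hat B$. By \eqref{A} and \eqref{B}, the symmetric channel of Lemma~\ref{lm:real} then satisfies
\begin{equation}\label{close}
|A-\hat A|\le2\eta,\qquad|B/\theta-\hat B|\le2\eta
\end{equation}
for all selections simultaneously.

Let $\mathcal C$ be the class of selections with $|\cU|\le k$, or the class with $|\cV|\le k$. We claim that the pairs $(\hat A,\hat B)$ arising from $\mathcal C$ form a compact set. In the first case, reweight $p(v|u)$ for each $u$, preserving $\pi_u$ and the conditional means of $H(\pi_V)$ and $\varphi(\pi_V)$. This gives $|\cV|\le k(n+2)$. In the second case, reweight $U$, preserving $p(v)$ and $\E\varphi(\pi_U)$. This gives $|\cU|\le k+1$. On fixed alphabets, the selections form a compact set and $(\hat A,\hat B)$ is continuous, which proves the claim.

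Fix a reference selection with values $(\hat A^*,\hat B^*)$, where $\hat B^*>0$. Let $(A^*,B^*)$ be its values on the channel of Lemma~\ref{lm:real}. We draw two conclusions.

\begin{itemize}
\item[(T1)] Suppose that no member of $\mathcal C$ has both $\hat A\ge\hat A^*$ and $\hat B\ge\hat B^*$. By compactness, there is $\sigma>0$ such that every member misses one of these inequalities by at least $\sigma$. If $4\eta<\min\{\sigma,\hat B^*\}$, then \eqref{close} gives $B^*>0$, so $(A^*,B^*)\in\cR$. It also shows that no member of $\mathcal C$ achieves this point. The same is then true of any boundary point that dominates it.

\item[(T2)] Suppose that every member of $\mathcal C$ has $\hat A+\hat B<\hat A^*+\hat B^*$. By compactness, the difference is at least some $\sigma>0$. If $8\eta<\sigma$, then \eqref{close} gives $\theta A+B<\theta A^*+B^*$ throughout $\mathcal C$. So no member attains $S(\theta)$.
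\end{itemize}

One sufficiently small $\eta$ serves any finite number of classes.

\subsection{Parts (c) and (d)}

For $s\in\{\frac13,\frac23\}$ and $i,j\in\{1,\dots,n\}$, define
\[
a_{s,i}=\uv+s(\ev_i-\uv),\qquad b_{s,i,j}=a_{s,i}+r(\ev_j-\uv),\qquad\gamma_s=\frac1n\sum_jH(b_{s,i,j}).
\]
By symmetry, $\gamma_s$ does not depend on $i$. Let $\Lambda_U$ be the set of the $2n$ points $a_{s,i}$, and let $\Lambda_V$ be the set of the points $b_{s,i,j}$. Choose $0<r<\frac13$ so small that $a_{s,i}$ is the unique point of $\Lambda_U$ nearest to $b_{s,i,j}$, and that $\gamma_{1/3}\ne\gamma_{2/3}$. The latter is possible because $H(a_{1/3,i})>H(a_{2/3,i})$. Then $\Lambda_V$ consists of $2n^2$ distinct points of $\Delta$, none of which is in $\Lambda_U$. Set
\begin{gather*}
w(P)=\frac{\dist(P,\Lambda_V)}{\dist(P,\Lambda_V)+\dist(P,\Lambda_U)},\qquad
c(P)=\max_{a\in\Lambda_U}\ell_a(P),\\
\ell_a(P)=\|P\|^2-\|P-a\|^2,\qquad
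\varphi=c+(1+H)w-H .
\end{gather*}
Each $\ell_a$ is affine, so $c$ is convex. Moreover, $c(P)=\ell_a(P)$ exactly when $a$ is a point of $\Lambda_U$ nearest to $P$. The function $\varphi$ is continuous and permutation invariant. Substituting it gives
\begin{align}
1+\log n-\hat A-\hat B={}&\big[\log n-H(P_x)\big]+\E\big[(1+H(\pi_U))(1-w(\pi_U))\big]\nonumber\\
&+\E\big[(1+H(\pi_V))w(\pi_V)\big]+\big[\E c(\pi_V)-\E c(\pi_U)\big].\label{four}
\end{align}
All four terms are nonnegative, the last by Jensen's inequality. Call a selection \emph{tight} if they all vanish.

The first three terms vanish exactly when $P_x=\uv$, $\pi_U\in\Lambda_U$ and $\pi_V\in\Lambda_V$. Assume this, and consider a letter $u$ with $\pi_u=a=a_{s,i}$. Since $c(a)=\ell_a(a)=\E[\ell_a(\pi_V)|U=u]$, the fourth term vanishes only if $c(\pi_V)=\ell_a(\pi_V)$ given $U=u$. This forces $\pi_V\in\{b_{s,i,1},\dots,b_{s,i,n}\}$. These points are affinely independent and their average is $a$, so each has conditional probability $1/n$.

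Write $p_{s,i}=\Pr[\pi_U=a_{s,i}]$. The condition $P_x=\uv$ is equivalent to
\begin{equation}\label{bal}
\tfrac13p_{1/3,i}+\tfrac23p_{2/3,i}\ \text{ is independent of }i .
\end{equation}
Conversely, any PMF satisfying \eqref{bal}, followed by the uniform splitting just described, gives a tight selection. For a tight selection,
\begin{equation}\label{rate}
\hat A=\log n-t\gamma_{1/3}-(1-t)\gamma_{2/3},\qquad t=\sum_ip_{1/3,i}.
\end{equation}

By \eqref{bal}, each index $i$ carries positive mass. So in a tight selection, $\pi_U$ takes some number $k\ge n$ of values, and $\pi_V$ takes exactly $nk$ values. Thus $|\cU|\ge k$ and $|\cV|\ge nk$. In particular, no selection with $|\cU|<n$ or $|\cV|<n^2$ is tight. Applying (T2) to these two classes, with any tight reference selection, proves (d).

If $k=n$, each $i$ uses a single value $s(i)$, and \eqref{bal} makes $p_{s(i),i}$ proportional to $1/s(i)$. Hence tight selections with $k=n$ produce only finitely many values of $t$. Choose $t^*\in(0,1)$ outside this finite set. As the reference, take the tight selection with $p_{1/3,i}=t^*/n$ and $p_{2/3,i}=(1-t^*)/n$. It has $\hat B^*=1+\log n-\hat A^*\ge1$.

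By \eqref{four}, any selection with $\hat A\ge\hat A^*$ and $\hat B\ge\hat B^*$ is tight and has $\hat A=\hat A^*$. By \eqref{rate} it has $t=t^*$, and therefore $k\ge n+1$. Applying (T1) to the classes $|\cU|\le n$ and $|\cV|\le n(n+1)-1$ proves (c). For small $\eta$, one channel satisfies both (c) and (d).

\subsection{The more capable channel}

Let $\Lambda=\{a_{1/3,i}:1\le i\le n\}$ and
\[
\varphi(P)=\frac{1-\|P\|^2}{1-\|P\|^2+\dist(P,\Lambda)} .
\]
The denominator is positive on $\Delta$, so Lemma~\ref{lm:real} provides a channel that is both more capable and permutation symmetric. We have $0\le\varphi\le1$, with $\varphi=1$ exactly on $\Lambda$. The reference selection with $\pi_U$ uniform on $\Lambda$ and $V=X$ has $(\hat A^*,\hat B^*)=(\log n,1)$. Any selection with $\hat A\ge\log n$ and $\hat B\ge1$ has $P_x=\uv$ and $\pi_U\in\Lambda$. By \eqref{bal}, it uses all $n$ points of $\Lambda$. Applying (T1) to the class $|\cU|\le n-1$ completes the proof. \qed

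\end{document}
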